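\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Anc}{\operatorname{Anc}}
\newcommand{\plcp}{\textsc{P-LCP}\xspace}
\newcommand{\pglcp}{\textsc{P-GLCP}\xspace}
\newcommand{\pbell}{\textsc{P-Bellman}\xspace}
\newcommand{\grid}{\textsc{Grid-USO}\xspace}
\newcommand{\cube}{\textsc{Cube-USO}\xspace}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{Two Choices are Enough for Arbitrary Monotone Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borzechowski, Fearnley, Gordon, Savani, Schnider, and Weber reduced the generalized P-matrix linear complementarity problem, in which each equation takes the minimum of an explicit list, to its binary version P-LCP. We show that the minimum can be replaced by arbitrary monotone operations with exponentially many choices, known only through Boolean circuits. The resulting problem, \pbell, reduces deterministically to a single P-LCP. On inputs of size $n$, the reduction takes polynomial time if each operation has $O(\log n/\log\log n)$ arguments, and quasi-polynomial time without any restriction. We apply it to $\alpha$-Ham Sandwich cuts of exponentially large point sets. We also show that the known reductions for generalized LCPs and grid unique sink orientations extend to the total search versions, that the latter preserves realizability, and that strong well-separation is a real restriction on order types.
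\end{abstract}

\section{Introduction}

This paper asks how many choices the P-matrix linear complementarity problem (\plcp) can simulate. Borzechowski et al.~\cite{two} showed that its binary choices can simulate choices from explicit lists, and they proved similar statements for colorful tangents and unique sink orientations (USOs). We strengthen their results in two ways.

\begin{itemize}
\item \textbf{The choices need not be listed.} There may be exponentially many of them, combined by any monotone rule that a circuit can evaluate. Table~\ref{tab} gives an overview.
\item \textbf{The explicit reductions need no promise.} For generalized LCPs and grid USOs, a violation in the binary instance yields one in the original instance.
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
Operations in the equations & Reduction to \plcp & \\ \hline
minimum of an explicit list & polynomial & \cite{two}\\
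the two step functions of ARRIVAL & polynomial & \cite{arrival}\\
all monotone operations of arity $O(\log n/\log\log n)$ & polynomial & Theorem~\ref{thm:main}\\
all monotone operations & quasi-polynomial & Theorem~\ref{thm:main}
\end{tabular}
\caption{Many-one reductions to \plcp.}\label{tab}
\end{table}

\para{P-matrix LCPs.}
A \plcp is a system $\min(z_i,(Mz+q)_i)=0$ in which all principal minors of $M$ are positive. In the generalized problem \pglcp, equation $i$ takes the minimum of a whole block of affine functions. The promise then says that every way of choosing one linear part per block gives a positive determinant. The reduction of~\cite{two} spends one binary choice on each affine function.

\para{Two choices are enough for monotone operations.}
The reason why these systems have at most one solution has little to do with the minimum: it is enough that each equation is monotone in the functions of its block. Our problem \pbell keeps the promise and allows any such equation. Its zero set may have exponentially many pieces, and the circuit describing it need not be monotone. Our main result, Theorem~\ref{thm:main}, reduces \pbell to \plcp in time
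\[
\min\bigl\{(\log n)^{O(m)}n^{O(1)},\ 2^{O(\log^6 n)}\bigr\},
\]
where $m$ bounds the number of arguments of an operation. The case $m=1$ already contains \pglcp.

Translating the circuits gate by gate does not work, since nothing would force the resulting matrix to be a P-matrix. Instead, we solve a sequence of small explicit systems and use each wrong answer to improve our model of every operation. A wrong answer is informative for at least one operation, but we do not know which. The main technical step is a learning algorithm that makes progress in spite of this uncertainty (Lemma~\ref{lem:learn}).

\para{Ham Sandwich cuts.}
The main result applies to $\alpha$-cuts of exponentially large point sets enclosed in strongly well-separated simplices. We do not know how to replace strong well-separation by ordinary well-separation. It is stated in~\cite[Section~4.3]{two} that the two notions allow the same order types. We give a counterexample in dimension seven.

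\para{Unique sink orientations.}
Two questions in~\cite{two} ask whether the reductions extend to total search problems, and whether the reduction from grids to cubes preserves realizability. We answer the first positively for \pglcp and \grid, and we answer the second positively as well.

\para{Related work.}
The closest result after~\cite{two} is due to Haslebacher, Hoang, and Skomra~\cite{arrival}. They reduce ARRIVAL to \plcp with a gadget tailored to two functions that have exponentially many breakpoints. Clarkson's method~\cite{clarkson} solves a \pglcp through small subinstances~\cite{violator}, but it reads all the rows. From it we borrow the idea that every failed attempt should make progress towards a fixed hidden basis.

If all rows of block $i$ have the form $e_i-\lambda p$, with $p$ a probability vector and $0\le\lambda<1$, then \pbell is a contraction problem in the maximum norm. That problem is solvable with polynomially many queries~\cite{cly}, in quasi-polynomial time~\cite{sf}, and, by a method of OpenAI explained in~\cite{fearnley}, in polynomial time. A general P-matrix comes with no such norm. The recursion of our learner, which lowers one of two budgets in each call, is in the spirit of the quasi-polynomial algorithms in~\cite{eh,fk,parys}. Total versions of the USO problems are defined in~\cite{bm,ueopl}. For recent work on $\alpha$-cuts and realizability, see~\cite{rainbow}.

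\para{Paper overview.}
Section~\ref{sec:def} defines \pbell, and Section~\ref{sec:lcp} reduces it to \plcp. Section~\ref{sec:geo} contains the geometric results. Section~\ref{sec:uso} treats realizability and the total versions.

\section{A Succinct Intermediate Problem: \pbell}\label{sec:def}

Inequalities between vectors, including strict ones, hold in every coordinate. A set is \emph{upward closed} if it contains, together with $g$, every $g'\ge g$ in its ambient set.

Let $\A_1,\dots,\A_d\subset\Z^d$ be finite nonempty sets of row vectors, called \emph{blocks}, whose entries have absolute value at most $H$. A \emph{representative matrix} takes its $i$th row from $\A_i$, and a \emph{mixture} takes it from the convex hull of $\A_i$. The blocks have the \emph{P-property} if all representative determinants have the same nonzero sign. This is the row $\mathcal W$-property of~\cite{sg}, and the following consequences are standard.

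\begin{lemma}\label{lem:sign}
Assume the P-property. Every mixture $B$ is invertible, with $\|B^{-1}\|_\infty\le d!H^d$. For every $x\ne0$ there is an $i$ such that the numbers $ax$, $a\in\A_i$, are all positive or all negative.
\end{lemma}
\begin{proof}
By multilinearity, $\det B$ is a convex combination of nonzero integers of the same sign. Thus $|\det B|\ge1$, and Cramer's rule gives the bound. If the second claim failed for $x$, some mixture would satisfy $Bx=0$.
\end{proof}

An \emph{operation of arity $m$} on $\A_i$ consists of an affine map $u(x)=Ax+c$, with $m$ rows from $\A_i$ and $c\in\Z^m$, and a nonempty upward closed set $W\subseteq[N]^m$. Its value is
\[
\varphi(x)=\max_{g\in W}\ \min_{j\in[m]}\ \bigl(u_j(x)-g_j\bigr).
\]
The equation $\varphi(x)=0$ puts $u(x)$ on the lower boundary of $W+\R^m_{\ge0}$. Since $N$ may be exponentially large, this describes any monotone surface to exponential precision; see Corollary~\ref{cor:real}.

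\begin{definition}\pbell
\begin{description}
\item[Input:] Blocks $\A_1,\dots,\A_d$, an integer $N$ in binary, and for each $i$ a min/max formula $F_i$ whose leaves are operations on $\A_i$. Each set $W$ is given by a Boolean circuit deciding membership.
\item[Promise:] The blocks have the P-property, and each $W$ is nonempty and upward closed.
\item[Output:] A vector $x$ with $F_i(x)=0$ for all $i$.
\end{description}
\end{definition}

We write $n$ for the input size, $D$ for the number of operations, and $m$ for their largest arity. Operations are indexed by $\nu$. An operation of arity one is just an affine function. After clearing denominators, a \pglcp is therefore an instance with $m=1$, in which $\A_i$ consists of $e_i$ and the rows of the $i$th block of its matrix.

\section{Linear Complementarity Problems}\label{sec:lcp}

The problem $\mathrm{LCP}(M,q)$ asks for $z,w\ge0$ with $w=Mz+q$ and $z^Tw=0$. We use two classical characterizations~\cite[Section~3.3]{cps}. A matrix $M$ is a P-matrix if and only if $\mathrm{LCP}(M,q)$ has exactly one solution for every $q$. This holds if and only if no $z\ne0$ satisfies $z_k(Mz)_k\le0$ for all $k$.

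\subsection{Explicit Systems to \plcp}

In an \emph{explicit system}, equation $i$ sets to zero the output of a circuit of binary min and max gates. The leaves of this circuit are terms $ax+c$ with $a\in\A_i$, and we call $c$ the \emph{offset} of the leaf. We use the slack variables of~\cite{js,two}.

\begin{lemma}\label{lem:explicit}
An explicit system whose blocks have the P-property has a unique solution. It can be converted in polynomial time into an equivalent \plcp whose matrix does not depend on the offsets.
\end{lemma}
\begin{proof}
For a gate $k$ with inputs $\alpha,\beta$ and value $y$, put
\[
y=\alpha+z_k,\quad w_k=y-\beta\quad\text{(max gate)},\qquad
y=\alpha-z_k,\quad w_k=\beta-y\quad\text{(min gate)}.
\]
The gate is evaluated correctly if and only if $z_k,w_k\ge0$ and $z_kw_k=0$. Following first inputs, we can write each output as one leaf plus a linear function of $z$. The rows of these $d$ leaves form an invertible matrix. Setting the outputs to zero therefore expresses $x$ linearly in $z$ and the offsets. Substitution gives $w=Mz+q$, where only $q$ depends on the offsets, and does so linearly.

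Suppose that $z_k(Mz)_k\le0$ for all $k$. Set all offsets to zero, and consider the values that the equations above assign to $x$ and to the gates. Since $(y-\alpha)(y-\beta)=z_kw_k\le0$, the value of each gate lies between its inputs. Each output, which is zero, is then a convex combination of leaves. Hence $Bx=0$ for a mixture $B$, and $x=0$. It follows that all leaves and gates have value zero, so $z=0$. Thus $M$ is a P-matrix.
\end{proof}

Writing out all operations shows that a \pbell instance has a unique solution. In every equation of an explicit system, some leaf vanishes at the solution. The bit length of the solution is therefore polynomial in that of the rows and offsets, whatever the size of the circuits.

We will often read min as AND and max as OR. A min/max circuit is nonnegative exactly if its Boolean version accepts the set of nonnegative leaves. The same holds with ``positive'' in place of ``nonnegative''.

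\begin{lemma}\label{lem:compare}
Let $x^*$ solve a system with operations $\varphi_\nu$. Replace each $\varphi_\nu$ by a min/max circuit $\psi_\nu$ with leaves of the form $u_{\nu,j}(x)-\theta$, and let $x$ solve the new system. If $x\ne x^*$, then some $\nu$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $u_\nu(x)>u_\nu(x^*)$ and $\varphi_\nu(x^*)\ge0\ge\psi_\nu(x)$;
\item[(b)] $u_\nu(x)<u_\nu(x^*)$ and $\varphi_\nu(x^*)\le0\le\psi_\nu(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:sign} to $x-x^*$, and suppose that all rows of $\A_i$ are positive on this vector. If (a) fails for all leaves of $F_i$, then each leaf with $\varphi_\nu(x^*)\ge0$ has $\psi_\nu(x)>0$. As $F_i(x^*)\ge0$, the new formula is positive at $x$, a contradiction. The negative case gives (b) in the same way.
\end{proof}

\subsection{\pbell to Systems with Few Thresholds}

Choose sets $G_{\nu,j}\subseteq[N]$ containing $N$. The \emph{$G$-system} is obtained by restricting each $W_\nu$ to $W_\nu\cap\prod_jG_{\nu,j}$. These sets are nonempty because they contain $(N,\dots,N)$.

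We arrange a finite ordered set as a balanced binary search tree, and write $\Anc(p)$ for the ancestors of $p$, including $p$. We use the familiar fact that the lowest common ancestor $r$ of two elements $g\le p$ satisfies $g\le r\le p$.

\begin{lemma}\label{lem:thresholds}
\pbell can be solved in polynomial time with calls to a solver for $G$-systems, where all sets $G_{\nu,j}$ have polynomial size.
\end{lemma}
\begin{proof}
Use the tree on $[N]$, which has $L=\lceil\log_2(N+1)\rceil$ levels. Start with $G_{\nu,j}=\{N\}$. In each round, compute the solution $x$ of the $G$-system. For all $\nu$ and $j$, let $p_{\nu,j}$ be the largest element of $[N]$ strictly below $u_{\nu,j}(x)$, and if it exists, add $\Anc(p_{\nu,j})$ to $G_{\nu,j}$.

Let $x^*$ be the true solution, and fix tuples $g_\nu^*\in W_\nu$ attaining $\varphi_\nu(x^*)$. Suppose that $x\ne x^*$, and apply Lemma~\ref{lem:compare}. The restricted operations satisfy $\psi_\nu\le\varphi_\nu$. Case (b) would give $\psi_\nu(x)\le\varphi_\nu(x)<\varphi_\nu(x^*)\le0$, which is impossible. So (a) holds for some $\nu$, and
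\[
g_\nu^*\le u_\nu(x^*)<u_\nu(x).
\]
Hence $p_\nu$ exists and $g^*_\nu\le p_\nu$. Let $r$ be their coordinatewise lowest common ancestor. Then $r\in W_\nu$ and $r<u_\nu(x)$. Since $\psi_\nu(x)\le0$, some $r_j$ is not yet in $G_{\nu,j}$. This round thus adds a new element of $\Anc(g^*_{\nu,j})$ to $G_{\nu,j}$, which can happen at most $DmL$ times in total.

Once $x^*$ solves the $G$-system, it solves all later ones, because their operations lie between $\psi_\nu$ and $\varphi_\nu$. Therefore round $DmL+1$ returns $x^*$.
\end{proof}

For small arity, the same argument can be used a second time.

\begin{lemma}\label{lem:small}
A $G$-system with sets of polynomial size can be solved in time $(\log n)^{O(m)}n^{O(1)}$ with calls to a solver for explicit systems.
\end{lemma}
\begin{proof}
Now use the trees on the sets $G_{\nu,j}$, which have at most $h=O(\log n)$ levels. Keep a list of tuples for each $\nu$, initially containing only $(N,\dots,N)$. In each round, solve the explicit system in which the operations maximize over their lists, and call the solution $x$. Let $p_{\nu,j}$ be the largest element of $G_{\nu,j}$ strictly below $u_{\nu,j}(x)$. If it exists for all $j$, add $W_\nu\cap\prod_j\Anc(p_{\nu,j})$ to list $\nu$.

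Define $x^*$ and $g^*_\nu$ with respect to the $G$-system. If $x\ne x^*$, the tuple $r$ from the previous proof is missing from its list, and it gets added. It belongs to the fixed set $\prod_j\Anc(g^*_{\nu,j})$, which has at most $h^m$ elements. As before, round $Dh^m+1$ returns $x^*$. Each round adds at most $h^m$ tuples to a list.
\end{proof}

\subsection{Operations of Arbitrary Arity}

For large arity we replace the lists by a learning algorithm. Let $X$ be a set of $k$ elements. Let $f:2^X\to\{0,1\}$ be monotone, with $f(\emptyset)=0$ and $f(X)=1$. A set $T$ is \emph{winning} if $f(T)=1$, and a set $C$ is \emph{blocking} if $f(X\setminus C)=0$. Every winning set meets every blocking set.

A \emph{learner} may evaluate $f$, and it maintains a monotone circuit $h$, its \emph{hypothesis}. It repeatedly receives an arbitrary \emph{counterexample}, a set $S$ with $h(S)\ne f(S)$. We call $S$ positive if $f(S)=1$ and negative otherwise. As $f$ need not have a small monotone circuit, the counterexamples may never stop. We only require that few of them contain any fixed winning set or avoid any fixed blocking set.

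\begin{lemma}\label{lem:learn}
For $0<\gamma\le1/2$ there are a number $K=2^{O(\log^6(k/\gamma))}$ and a deterministic learner with the following property. For every winning $T$, every blocking $C$, and every $t$, at most $\gamma t+K$ of the first $t$ counterexamples contain $T$ or are disjoint from $C$. Its running time, its number of evaluations of $f$, and the size of its hypotheses are polynomial in $K$ and $t$.
\end{lemma}

We first construct a learner with a small advantage, and then amplify it. The run of the first learner is divided into consecutive \emph{stages}. Its \emph{savings} are
\begin{align*}
s^-(C)&=\sum_{\text{stages}}\ \max_{j\in C}\ \#\{\text{negative counterexamples of the stage that contain }j\},\\
s^+(T)&=\sum_{\text{stages}}\ \max_{j\in T}\ \#\{\text{positive counterexamples of the stage that miss }j\}.
\end{align*}
Among $t$ counterexamples, let $t^+$ be positive and $t^-$ negative. Put $\varepsilon_\ell=1/(4(\ell+1))$.

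\begin{lemma}\label{lem:weak}
Let $\ell,\Delta,Z$ be positive integers with $(3/2)^\ell>k$. There is a learner, using only constants and majority functions as hypotheses, for which the following holds at all times. With $E=\ell t/\Delta+(6\Delta)^\ell Z$, at most $E/Z$ stages have begun, and
\[
s^-(C)\ge\varepsilon_\ell t^--E,\qquad s^+(T)\ge\varepsilon_\ell t^+-E
\]
for all blocking $C$ and winning $T$.
\end{lemma}
\begin{proof}
For $\ell\ge0$ and disjoint $I,U\subseteq X$ with $|U|<(3/2)^\ell$, we define a learner $R_\ell(I,U)$. We prove the claims for its \emph{admissible} sets: the blocking sets disjoint from $I$, and the winning sets contained in $I\cup U$. The lemma is the case $I=\emptyset$, $U=X$.

If $U=\emptyset$, there is one stage, with constant hypothesis $f(I)$. If $f(I)=1$, there are no positive counterexamples and no admissible blocking sets. If $f(I)=0$, there are no negative counterexamples and no admissible winning sets. In both cases the claims hold.

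Otherwise $\ell\ge1$. Put $Z'=(6\Delta)^{\ell-1}Z$ and $Q=3\Delta Z'$. The learner repeats the following \emph{phase} forever.
\begin{enumerate}
\item In one stage, collect $Q$ counterexamples to the hypothesis $|S\cap U|\ge|U|/2$. Say $Q^-$ are negative and $Q^+$ positive. Let $V^-$ be the set of elements of $U$ contained in at least $Q^-/4$ of the negative ones. Let $V^+$ be the set of those missing from at least $Q^+/4$ of the positive ones.
\item Run a fresh $R_{\ell-1}(I\cup V^-,\,U\setminus V^-)$ until it has received $\ell Q^-$ negative counterexamples.
\item Run a fresh $R_{\ell-1}(I,\,U\setminus V^+)$ until it has received $\ell Q^+$ positive counterexamples.
\end{enumerate}
A step with quota zero is skipped. The stages of the recursive runs count as stages of the whole run. Each negative counterexample in Step~1 contains at least half of $U$. If $Q^->0$, double counting gives $|U|/2\le|V^-|+(|U|-|V^-|)/4$, so $|V^-|\ge|U|/3$. The same holds for $V^+$, so the recursive calls are legal.

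Fix an admissible $C$. In a completed phase, Steps~1 and~2 receive $(\ell+1)Q^-$ negative counterexamples, so we need savings of $Q^-/4$ from them. If $C$ meets $V^-$, Step~1 provides these savings. If not, $C$ is admissible in Step~2. By induction, that step saves $\varepsilon_{\ell-1}\ell Q^-=Q^-/4$, up to its own error term. In Step~3 the set $C$ is always admissible, and $\varepsilon_{\ell-1}\ge\varepsilon_\ell$. Thus a completed phase falls short by at most the error terms of its recursive runs. The unfinished phase falls short by at most $Q$ more, since only the counterexamples of its first step can remain unaccounted for.

The argument for an admissible $T$ is the same with Steps~2 and~3 exchanged. Indeed, $T$ is always admissible in Step~2, and it either meets $V^+$ or is admissible in Step~3.

At most $t/Q+1$ phases have begun. Each has one stage of its own and at most two recursive runs, and $Z\le Z'$. Hence each total shortfall, and also $Z$ times the number of stages, is at most
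\[
(\ell-1)t/\Delta+3Z'(t/Q+1)+Q\ \le\ \ell t/\Delta+6\Delta Z'=E.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:learn}]
Take the least $\ell$ with $(3/2)^\ell>k$, and let $\rho=1-\varepsilon_\ell$. For an integer $\Delta$ to be chosen later, put
\[
\eta_c=2\ell(k+1)^c/\Delta,\qquad Z_c=\bigl(4k(6\Delta)^\ell\bigr)^c.
\]
Let $\mu^+$ count the counterexamples containing $T$, which are all positive. Let $\mu^-$ count those disjoint from $C$, which are all negative. For $a,b\ge0$ and $c=a+b$, we construct a learner $\mathcal L(a,b)$ that satisfies, at all times and for all $T$ and $C$,
\begin{equation}\label{eq:learn}
\mu^+\le\rho^at^++\eta_ct+Z_c,\qquad \mu^-\le\rho^bt^-+\eta_ct+Z_c.
\end{equation}
If $a=0$, the constant hypothesis $0$ works. If $b=0$, the constant $1$ works.

For $a,b\ge1$, run the learner $R$ of Lemma~\ref{lem:weak} with $Z=2kZ_{c-1}$. Whenever $R$ begins a stage, discard all children and start $2k$ new ones: for each $j\in X$, a copy $A_j$ of $\mathcal L(a,b-1)$ and a copy $B_j$ of $\mathcal L(a-1,b)$. Identifying learners with their current hypotheses, we use the monotone hypothesis
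\[
h(S)=\Bigl(R(S)\wedge\bigwedge_{j\in X}\bigl([j\in S]\vee A_j(S)\bigr)\Bigr)\ \vee\ \bigvee_{j\in X}\bigl([j\in S]\wedge B_j(S)\bigr).
\]
A counterexample $S$ is passed on as follows.
\begin{itemize}
\item Let $S$ be negative. If $B_j(S)=1$ for some $j\in S$, give $S$ to one such $B_j$. Otherwise give it to $R$ and to every $A_j$ with $j\notin S$.
\item Let $S$ be positive. If $A_j(S)=0$ for some $j\notin S$, give $S$ to one such $A_j$. Otherwise give it to $R$ and to every $B_j$ with $j\in S$.
\end{itemize}
By the form of $h$, the set $S$ is a counterexample for every learner that receives it.

We bound $\mu^-$, ignoring the error terms of the children for the moment. Suppose that $R$ has received $v$ negative counterexamples. Each of the other $t^--v$ went to exactly one child $B_j$, and these children receive no further negative ones. By induction, they contribute at most $\rho^b(t^--v)$.

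In each stage, choose $j\in C$ attaining the maximum in $s^-(C)$. The negative counterexamples of this stage's $A_j$ are exactly those of $R$ in this stage that miss $j$. They include all those disjoint from $C$. By induction and Lemma~\ref{lem:weak}, the counterexamples given to $R$ contribute at most
\[
\rho^{b-1}\bigl(v-s^-(C)\bigr)\le\rho^bv+E.
\]

Every counterexample reaches at most $k$ children, and at most $2kE/Z$ children have been started. Their error terms thus sum to at most $k\eta_{c-1}t+E$. The total error is at most $k\eta_{c-1}t+2E\le\eta_ct+Z_c$. The bound on $\mu^+$ is symmetric, which proves~\eqref{eq:learn}.

Finally choose $a=b=\lceil\varepsilon_\ell^{-1}\ln(2/\gamma)\rceil$ and $\Delta=\lceil8\ell(k+1)^c/\gamma\rceil$. Then $\mu^++\mu^-\le\gamma t+K$ with $K=2Z_c$. Writing $\lambda=\log_2(k/\gamma)$, we have $\ell=O(\lambda)$, $c=O(\lambda^2)$, and $\log\Delta=O(\lambda^3)$. Hence $\log K=O(\lambda^6)$. At most $(2k+1)^c$ copies of the learners $\mathcal L$ are active at once, and majority has monotone circuits of polynomial size. This gives the bounds on time and size.
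\end{proof}

\begin{lemma}\label{lem:large}
A $G$-system with sets of polynomial size can be solved in time $2^{O(\log^6n)}$ with calls to a solver for explicit systems.
\end{lemma}
\begin{proof}
For each operation let $X_\nu=\{(j,\theta):\theta\in G_{\nu,j}\}$. Put $f_\nu(S)=1$ if some $g\in W_\nu$ has $(j,g_j)\in S$ for all $j$. Since $W_\nu$ is upward closed, we can evaluate $f_\nu$ by testing the tuple of largest available thresholds. Define
\[
S_\nu^>(x)=\{(j,\theta)\in X_\nu:u_{\nu,j}(x)>\theta\},
\]
and define $S_\nu^\ge(x)$ analogously. Operation $\nu$ of the $G$-system is positive at $x$ exactly if $S^>_\nu(x)$ is winning, and nonnegative exactly if $S^\ge_\nu(x)$ is winning. In particular, we can recognize the solution $x^*$ of the $G$-system.

Run one learner for each $f_\nu$, with $\gamma=1/(2D)$, and let $K$ be a common integer bound from Lemma~\ref{lem:learn}. In each round, replace each hypothesis $h$ by $(h\wedge\bigvee X_\nu)\vee\bigwedge X_\nu$. This corrects $h$ at $\emptyset$ and $X_\nu$ and creates no new counterexamples. The result is not constant, so all constants can be eliminated from its circuit. Read it as a min/max circuit $\psi_\nu$ in the terms $u_{\nu,j}(x)-\theta$, and compute the solution $x$ of the resulting explicit system. If $x=x^*$, stop.

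Otherwise give learner $\nu$ the set $S^>_\nu(x)$ if it is a positive counterexample, and the set $S^\ge_\nu(x)$ if it is a negative one. By monotonicity of $f_\nu$, at most one of these applies. In case (a) of Lemma~\ref{lem:compare}, learner $\nu$ receives a set containing the fixed winning set $S^\ge_\nu(x^*)$. In case (b), it receives a set disjoint from the fixed blocking set $X_\nu\setminus S^>_\nu(x^*)$. After $t$ unsuccessful rounds we therefore have $t\le D(\gamma t+K)$, that is, $t\le2DK$.
\end{proof}

\subsection{Many Calls to One Call}

\begin{lemma}\label{lem:one}
Fix blocks with the P-property. Suppose that a deterministic algorithm runs within a known time bound $\tau$ and adaptively solves explicit systems over these blocks, with integer offsets. In time polynomial in $\tau$ and the input size, we can construct one \plcp from whose solution the output of the algorithm can be computed.
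\end{lemma}
\begin{proof}
We first make all calls use the same matrix. For equation $i$, provide $\tau$ leaves for each row of $\A_i$, followed by $\tau$ programmable gates
\[
y_k=\min\Bigl(\max_{l<k}\min(y_l,\alpha_{kl}),\ \max_{l<k}\min(y_l,\beta_{kl})\Bigr),
\]
where $l$ ranges over these leaves and the earlier gates. Each control $\alpha_{kl},\beta_{kl}$ is a further leaf $ax\pm\Omega$, with a fixed $a\in\A_i$. Solutions of the intended systems have polynomial bit length. We can thus choose $\Omega$ of polynomial bit length so that, at any such solution, each control lies above or below all ordinary leaves, according to its sign. The signs then make $y_k$ the minimum or the maximum of any two predecessors, possibly equal. So the intended solution solves the programmed system, and by Lemma~\ref{lem:explicit} it is the only solution. Only the offsets now vary. After clearing denominators, all calls have the form $\mathrm{LCP}(M,q)$ with integer $q$ and one integer P-matrix $M$.

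A solution $z$ with support $S$ satisfies $z_S=-M_{SS}^{-1}q_S$. It is thus determined by $q$ and $S$, and its nonzero entries are at least $1/\Gamma$, where $\Gamma$ is a Hadamard bound on the principal minors. Consequently $\max(0,1-\Gamma z_k)$ is the bit $[z_k=0]$.

Pad the algorithm to exactly $\tau$ calls. The bits of each vector $q$ are computed from the supports of the earlier answers by a circuit of NOR gates of polynomial size. On bits, $\mathrm{NOR}(b,b')=\max(0,1-b-b')$. Any assignment $y=\max(0,e)$, with $e$ affine in earlier variables, is the complementarity condition between $y$ and $y-e$. Moreover, $q$ is affine in its bits.

List all these conditions and all copies of $\mathrm{LCP}(M,q)$ in the order of computation. The resulting LCP has a block triangular matrix whose diagonal blocks are $M$ and $(1)$, so this is a P-matrix. Solving it block by block reproduces the run of the algorithm.
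\end{proof}

We now run the algorithm of Lemma~\ref{lem:thresholds}, answer its calls by Lemma~\ref{lem:small} or Lemma~\ref{lem:large}, and apply Lemma~\ref{lem:one}. Since \plcp is a special case of \pbell, we obtain the main result.

\begin{theorem}\label{thm:main}
\pbell reduces to \plcp by a deterministic many-one reduction running in time $\min\{(\log n)^{O(m)}n^{O(1)},\,2^{O(\log^6n)}\}$. The two problems are polynomial-time equivalent for arity $m=O(\log n/\log\log n)$, and quasi-polynomial-time equivalent for unrestricted arity.
\end{theorem}

The theorem also covers equations that are not piecewise linear.

\begin{corollary}\label{cor:real}
Let $A_1,\dots,A_d$ be integer matrices with at most $m$ rows each, whose row sets have the P-property. Let $U_1,\dots,U_d$ be upward closed sets of real vectors, with polynomial-time membership tests for rational points. Suppose that $A_ix^*$ lies on the boundary of $U_i$ for all $i$, and that $\|x^*\|_\infty\le2^\beta$, with $\beta$ given in unary. Then approximating $x^*$ to within $2^{-\beta}$ reduces to \plcp within the bounds of Theorem~\ref{thm:main}.
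\end{corollary}
\begin{proof}
Vectors strictly above $A_ix^*$ belong to $U_i$, and vectors strictly below it do not. Put $\delta=2^{-\beta}/(d!H^d)$ and $y^*=x^*/\delta$. Choose $N$ and integer offsets $c_i$, of polynomial bit length, so that all entries of $u_i(y^*)=A_iy^*+c_i$ lie in $[1,N-1]$. Let $F_i$ be the single operation with
\[
W_i=\{g:\delta(g-c_i)\in U_i\}.
\]
This set contains $\lfloor u_i(y^*)\rfloor+\mathbf1$ and no $g<u_i(y^*)$, so $-1\le F_i(y^*)\le0$.

Let $y$ solve this instance. The number $F_i(y)-F_i(y^*)\in[0,1]$ lies between the smallest and the largest entry of $A_i(y-y^*)$. Hence some mixture $B$ satisfies $\|B(y-y^*)\|_\infty\le1$. Lemma~\ref{lem:sign} gives $\|\delta y-x^*\|_\infty\le2^{-\beta}$.
\end{proof}

For example, complementarity puts $(z_i,w_i)$ on the boundary of a quadrant. With $m=2$, the corollary lets us replace each quadrant by any efficiently decidable upward closed set, at polynomial cost.

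\section{Ham Sandwich Cuts and \pbell}\label{sec:geo}

Point sets $P_1,\dots,P_d\subset\R^d$ are \emph{well-separated} if and only if every choice of one point from each convex hull is affinely independent~\cite[Section~4]{two}. They are \emph{strongly well-separated} if their orthogonal projections onto the hyperplane through their first points are well-separated. A hyperplane through one point of each set is \emph{colorful}, and it is oriented by these points. It is an \emph{$\alpha$-cut} if, for each $i$, the $\alpha_i$th largest signed distance of a point of set $i$ from it is zero. The colorful tangents of~\cite{two} are the cuts in which each $\alpha_i$ is extreme.

\subsection{Succinct Point Sets to \plcp}

\begin{corollary}\label{cor:ham}
Let $P_1,\dots,P_d$ be strongly well-separated vertex sets of rational simplices, each with at most $m$ vertices. Let $Y_i\subseteq\operatorname{conv}(P_i)$ be a finite set of points with $\beta$-bit rational coordinates, where $\beta$ is given in unary. Suppose that the points of $Y_i$ in a closed halfspace can be counted in polynomial time. For $1\le\alpha_i\le|Y_i|$, finding the $\alpha$-cut of $Y_1,\dots,Y_d$ reduces to \plcp within the bounds of Theorem~\ref{thm:main}.
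\end{corollary}
\begin{proof}
Choose rational affine coordinates $p=(p',p_d)$ in which the projection is $p\mapsto p'$. The matrices with rows $(p',1)$, one from each convex hull, are invertible. By continuity their determinants have one sign. So the blocks $\{-(p',1):p\in P_i\}$ have the P-property, and we may assume that all colorful hyperplanes are oriented upwards.

The height of $p$ above the hyperplane with coefficients $x$ is $p_d-(p',1)x$. An order statistic is a min/max formula, so Lemma~\ref{lem:explicit} shows that a unique cut $x^*$ exists and has polynomial bit length.

For $u\in\R^{P_i}$, extend the values $p_d+u_p$ at the vertices affinely to the simplex. Put $u\in U_i$ if this function is nonnegative on at least $\alpha_i$ points of $Y_i$. The set $U_i$ is upward closed, and membership is decided by counting. Its boundary consists of the vectors for which the $\alpha_i$th largest value is zero. After clearing denominators, Corollary~\ref{cor:real} approximates $x^*$ to polynomially many bits, and continued fractions recover it exactly.
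\end{proof}

\subsection{Strong Well-Separation is a Real Restriction}

The next theorem contradicts the theorem in~\cite[Section~4.3]{two}, whose proof uses that the normals of transversal hyperplanes are closed under positive combinations. The reductions of~\cite{two} do not depend on that statement.

\begin{theorem}\label{thm:ws}
There is a well-separated family in $\R^7$ such that no strongly well-separated family has the same order type and the same colors.
\end{theorem}
\begin{proof}
View a point $p$ as the linear form $(p,1)$ on $\R^8$. The oriented normal of a colorful hyperplane is the cofactor vector of its seven forms. Call a family \emph{balanced} if a nontrivial nonnegative combination of these normals vanishes. This property is invariant under invertible linear maps and positive rescaling of the forms. A strongly well-separated family is not balanced: in the coordinates of the previous proof, one entry of the normal has constant nonzero sign.

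\emph{A balanced family.} Let $Q$ be the matrix with rows $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, and $(-1,-1,1)$. Use coordinates $(y,v,s)\in\R^3\times\R^4\times\R$, and abbreviate $\lambda=\frac16\sum_jv_j$. The seven colors are the pairs of forms
\[
y_i\pm\lambda\quad(i\in[3]),\qquad v_j\pm\bigl((Qy)_j+s\bigr)\quad(j\in[4]).
\]
Choose from their convex hulls the forms $y_i-\sigma_i\lambda$ and $v_j-\tau_j((Qy)_j+s)$, with all $\sigma_i,\tau_j\in[-1,1]$. Their common kernel is parametrized by the solutions $(\lambda,s)$ of
\[
(6-\tau^TQ\sigma)\,\lambda=\Bigl(\sum_j\tau_j\Bigr)s.
\]
The convex function $\|Q\sigma\|_1$ equals $6$ at the vertices of the cube and $4$ at the midpoints of its edges. It therefore attains its maximum $6$ only at vertices. So the left coefficient vanishes only if $\sigma$ is a vertex and $\tau=\operatorname{sign}(Q\sigma)$. At these eight choices, $\sum_j\tau_j=-2\sigma_1\sigma_2\sigma_3\ne0$.

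The kernel is thus always a line, and the seven forms are always independent. In particular, the origin is not in the convex hull of the fourteen forms. After positive rescaling and a change of basis, they give a well-separated family of rational points in $\R^7$.

The kernel vector with $\lambda=\sum_j\tau_j$ and $s=6-\tau^TQ\sigma$ is continuous and nowhere zero. Up to one global sign, it is therefore a positive multiple of the oriented normal. At the eight special choices it equals
\[
-2\sigma_1\sigma_2\sigma_3\cdot(\sigma,\ |Q\sigma|,\ 0),
\]
with absolute values taken entrywise. These vectors sum to zero, so the family is balanced.

\emph{Making it rigid.} Take a small rational cube around a point of the first color, and add to this color the points of a regular grid in that cube, with at least three points per side. If the cube is small enough, the family stays well-separated. If the grid is suitably refined, each original point lies on two distinct lines spanned by grid points.

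Consider a second realization of this order type. The grid lines in one coordinate direction are pairwise coplanar and not all in a plane, so their images meet in one projective point. These seven points span the space together with the image of any grid point. Send them to infinity in the coordinate directions. The image of the grid becomes a product of seven sets of reals. In each $3\times3$ subgrid of consecutive points, both diagonals are collinear. This forces the ratio of consecutive gaps to be $\pm1$, and $-1$ would identify two points. So the grid is regular again, and the original points are determined as intersections of lines.

The second realization is therefore obtained by an invertible linear map followed by multiplying each form $p$ by some $c_p\ne0$. Any two points are avoided by a common hyperplane spanned by grid points. Comparing orientations shows that all $c_p$ have the same sign. Hence the second realization is balanced too.
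\end{proof}

\section{\grid and \cube}\label{sec:uso}

A grid has vertex set $\prod_i\{0,\dots,n_i\}$, and two vertices are adjacent if they differ in one coordinate. An orientation is a USO if every subgrid has exactly one sink.

We recall the reduction of~\cite{two}. A cube vertex $J$ has $n_i$ bits for each grid dimension $i$. Within this group, let $j$ and $j^*$ be the largest and the second largest position of a one, with $0$ as the default for both. The values $j$ form a grid vertex $v(J)$. Let $S$ be the set of directions in dimension $i$ in which $v(J)$ has an outgoing edge. The outmap of the cube is $O(J)=J\oplus\pi(J)$, where in this group
\begin{equation}\label{eq:cube}
\pi(J)_h=[h\in S]\quad(h\ne j),\qquad \pi(J)_j=[j^*\notin S]\quad(\text{if }j>0).
\end{equation}

\subsection{Realizability}

Write a \pglcp as $\min_{0\le h\le n_i}\ell_{i,h}(x)=0$, where $\ell_{i,0}(x)=x_i$. A grid vertex $v$ determines the point at which all $\ell_{i,v_i}$ vanish. Its edge in direction $(i,h)$ is outgoing if $\ell_{i,h}$ is negative there. As usual, we assume nondegeneracy, meaning that no further $\ell_{i,h}$ vanishes. The USOs obtained in this way are \emph{realizable}.

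\begin{theorem}\label{thm:real}
If a grid USO is realized by a \pglcp, then the cube USO~\eqref{eq:cube} is realized by a \plcp, which can be computed in polynomial time.
\end{theorem}
\begin{proof}
We drop the index $i$. Choose $\Lambda$ larger than every ratio between nonzero values $|\ell_h|$ at a grid vertex. By Cramer's rule, polynomially many bits suffice. Apply Lemma~\ref{lem:explicit} to the chains
\[
y_0=\ell_0,\qquad y_h=\min(y_{h-1},\Lambda^h\ell_h).
\]
At the cube vertex $J$, gate $h$ copies its second input if $J_h=1$, and its first input otherwise. The output is $\Lambda^j\ell_j$, so $x$ is the point of $v(J)$. Edge $h$ is outgoing exactly if the input that is not copied is the smaller one.

For $h\ne j$, the choice of $\Lambda$ gives $|\Lambda^h\ell_h|>|y_{h-1}|$. So the second input is smaller exactly if $h\in S$. For $h=j$, the inputs are $\Lambda^{j^*}\ell_{j^*}$ and $0$. So the second input is smaller exactly if $j^*\notin S$. This is~\eqref{eq:cube}.
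\end{proof}

\subsection{Total Search Versions}

A total version has no promise, and it accepts a \emph{violation} in place of a solution. For \plcp and \pglcp, a violation is a nonpositive principal minor of the matrix or of a representative submatrix, respectively. For \cube, it is a pair $J\ne K$ whose outmaps agree in all positions where $J$ and $K$ differ~\cite{ueopl}. For \grid, it is a subgrid with two vertices that have the same number of outgoing edges in each dimension of that subgrid~\cite{bm}.

\begin{theorem}\label{thm:total}
The total versions of \pglcp and \plcp are polynomial-time many-one equivalent, and so are those of \grid and \cube.
\end{theorem}
\begin{proof}
The binary problems are special cases, so one direction suffices.

\emph{LCPs.} Use the chains above with $\Lambda=1$. Their first leaves form the identity matrix, so the construction of Lemma~\ref{lem:explicit} needs no promise, and solutions translate back. Given a nonpositive principal minor of its matrix $M$, delete indices one by one to find a set $S$ and $k\in S$ such that the minor on $S$ is nonpositive and the minor on $S\setminus\{k\}$ is positive. Let $z$ be supported on $S$, with $z_k=1$ and $Mz$ zero on $S\setminus\{k\}$. Then $(Mz)_k$ is the ratio of the two minors, and hence nonpositive.

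The proof of Lemma~\ref{lem:explicit} turns $z$ into a vector $x\ne0$ and a mixture $B$ with $Bx=0$. By multilinearity, we can replace the rows of $B$ one at a time by rows of the blocks without increasing the determinant. The final determinant is nonpositive. Expanding it along the rows $e_i$ gives the required minor.

\emph{USOs.} Use~\eqref{eq:cube}. A sink satisfies $\pi(J)=J$. If $j=0$, this gives $S=\emptyset$. If $j>0$, it gives $j^*\notin S$, which forces $j^*=0$ and again $S=\emptyset$. So $v(J)$ is a sink.

For a violation $J,K$, the vectors $\pi(J)$ and $\pi(K)$ differ wherever $J$ and $K$ do. By~\eqref{eq:cube}, this implies $v(J)\ne v(K)$. Fix a dimension, with data $j,j^*,S$ for $J$ and $k,k^*,S'$ for $K$, where $j\le k$ by symmetry. If $j=k$ or $[k\in S]=[j\in S']$, take the directions $\{j,k\}$.

Otherwise put $b=[k\in S]=1-[j\in S']$. We find $h\notin\{j,k\}$ with $[h\in S]=1-b$ and $[h\in S']=b$. Bit $k$ differs, so $[k^*\in S']=b$, and thus $k^*\ne j$.
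\begin{itemize}
\item If $k^*>j$, then bit $k^*$ differs, and $h=k^*$ works.
\item If $k^*<j$, then bit $j$ differs, which gives $[j^*\in S]=1-b$. Now $h=\max(j^*,k^*)$ works, because either $j^*=k^*$ or bit $h$ differs.
\end{itemize}
Within $\{j,k,h\}$, both vertices have exactly one outgoing edge. The directions chosen in all dimensions span the required subgrid.
\end{proof}

\section{Open Questions}

\para{Polynomial time for every arity.}
For unrestricted arity, our reduction is only quasi-polynomial. A version of Lemma~\ref{lem:learn} with $K$ polynomial in $k/\gamma$ would make it polynomial. We do not know whether such a learner exists.

\para{Implicit blocks.}
Our operations are implicit, but the blocks that contain their rows are listed. Does a reduction exist when each block is a polytope given by inequalities, or by a separation oracle?

\para{Ordinary well-separation.}
We have not reduced the well-separated $\alpha$-Ham Sandwich problem to \plcp. By Theorem~\ref{thm:ws}, such a reduction cannot simply pass to a strongly well-separated family of the same order type.

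\end{document}
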